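# A short proof of Hou's finiteness theorem for permutation binomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge 3$. Hou proved that $aX+X^{r(q-1)+1}$ permutes $\mathbb F_{q^2}$ for only finitely many pairs $(q,a)$ with $r\mid q+1$, $a\neq 0$ and $a^{q+1}\ne1$. His first proof depends on large computer calculations, and his second on the Hasse–Weil bound and an absolute irreducibility theorem. We give a proof of about one page that needs none of these. Its only tool is that an algebraic function has as many zeros, and as many poles, as its degree.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $a\in\mathbb F_{q^2}^*$, and put
$$f(X)=aX+X^{r(q-1)+1}.$$

**Theorem 1.** *Let $r\ge3$ and $a^{q+1}\neq1$. If $f$ permutes $\mathbb F_{q^2}$, then $q\le(2r-1)!$. In particular, for each $r\geq 3$ there are only finitely many such pairs $(q,a)$.*

This contains the main theorem of Hou [2, Theorem 1.5], which asserts finiteness under the extra hypothesis $r\mid q+1$. It also contains the conjecture settled there [2, Conjecture 1.2], which asserts finiteness for prime $r$. Both hypotheses are needed: there are infinite families with $a^{q+1}=1$ (Zieve [8]) and with $r=2$ (see [2, Remark 1.3]).

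### Previous proofs

The proof in [2] extracts a sequence of polynomials from the power sums of $f$ and shows that they have no common root. It uses Lucas' theorem, computer calculations of iterated resultants, and separate arguments for $p=2,3,5$.

The simplest earlier proof known to me is Hou's second one [3], which covers every $r\geq3$. Its strategy is described in [4, §1]. One passes to a rational function $H\in\mathbb F_q(X)$ and proves that the numerator of $(H(X)-H(Y))/(X-Y)$ is absolutely irreducible. One then applies the Hasse–Weil bound for possibly singular plane curves.

Hou and Pallozzi Lavorante [4, Theorem 1.10 and Remark 1.11] extended this method to $X^k(X^{r(q-1)}+a)$, with $\gcd(k,r)=1$ and $a^{q+1}\ne1$. They showed that this binomial does not permute $\mathbb F_{q^2}$ when $q\ge(2\max\{k,2r-k\})^4$ and $|k-r|\ge2$, under the following side conditions:

- if $k<r$, then $\gcd(r,k+1)$ is a power of $2$;
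- if $k>r$, then $\gcd(r,k-1)$ is a power of $2$;
- if $k\ge2r$, then also $\gcd(k-r,q-1)=1$.

Tang and Fan [7] recently classified these binomials when $\gcd(r,q+1)=2$. That case is disjoint from the case $2<r\mid q+1$ of [2].

### What is new

The main contribution is the proof. It uses no Hasse–Weil bound, no irreducibility statement, no Galois theory and no machine computation, and it treats all characteristics at once. The same proof removes all three side conditions above.

**Theorem 2.** *Let $k,r$ be coprime positive integers with $|k-r|\ge2$, and let $a^{q+1}\ne1$. If $X^k(X^{r(q-1)}+a)$ permutes $\mathbb F_{q^2}$, then $q\le(r+|k-r|)!$.*

The cost of avoiding Hasse–Weil is the size of the explicit bound. The theorem in [2] states no bound. For $k=1$, the bound $(4r-2)^4$ of [4] is larger than ours for $r=3,4$, but smaller for $r\ge5$.

The reduction to the $(q+1)$-th roots of unity in Section 3 is standard (see [4, 8]). Showing that an auxiliary function vanishes because Frobenius gives it too many zeros is in the spirit of the Stepanov–Bombieri method [1]. Here the function is written down directly, and a single zero of high order suffices. Müller [5] earlier avoided the Weil bound in another problem on permutation polynomials.

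### The tool

Let $K$ be an algebraic closure of $\mathbb F_q$, and let $L$ be a finite extension of the rational function field $K(t)$. A *place* of $L$ is a surjective valuation $v\colon L^*\to\mathbb Z$ that is trivial on $K^*$. If $v(z)\ge0$, the *value* of $z$ at $v$ is the unique $\alpha\in K$ with $v(z-\alpha)>0$. We use the following basic fact [6, Theorem 1.4.11]:

> Every $z\in L\setminus K$ has exactly $[L:K(z)]$ zeros and exactly $[L:K(z)]$ poles, counted with multiplicity.

## 2. The key proposition

Let $\mu\subset\mathbb F_{q^2}^*$ be the group of $(q+1)$-th roots of unity.

**Proposition.** *Let $m\ge2$ and $r\ge1$ be coprime integers, and let $a\in\mathbb F_{q^2}^*$ satisfy $a^{q+1}\ne1$. Put*
$$P=X^m(X^r+a),\qquad Q=a^qX^r+1,\qquad g=P/Q .$$
*If $g$ permutes $\mu$, then $q\le(m+r)!$.*

**Proof.** Put $n=m+r$ and suppose that $q>n!$. We shall partition the $n$ roots of $g(X)=t$ into sets of size $m$. This is a contradiction, since $m\nmid n$.

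Let $t$ be an indeterminate, and let $L$ be a splitting field over $K(t)$ of
$$P(X)-tQ(X)=\prod_{i=1}^n(X-x_i).\tag{1}$$
Since $a^{q+1}\ne1$, the polynomials $P$ and $Q$ are coprime. Hence $Q(x_i)\neq0$ and $t=g(x_i)$. It follows that $x_i\notin K$, and that $L$ is the splitting field over $K(x_i)$ of a polynomial of degree $n-1$. So each $x_i$ has a zero and a pole, and has at most $(n-1)!$ poles counted with multiplicity.

**Step 1: zeros and poles of the roots.** For a place $v$ of $L$, put
$$S_v=\{i: v(x_i)\ne0\}.$$
If $i\in S_v$, then $x_i^r+a$ and $a^qx_i^r+1$ have the same valuation at $v$. So $t=g(x_i)$ gives
$$v(x_i)=v(t)/m\qquad(i\in S_v).\tag{2}$$
In particular, zeros of $x_i$ are zeros of $t$, and poles of $x_i$ are poles of $t$. Setting $X=0$ in (1) gives $\prod_i x_i=\pm t$. Together with (2), this shows that $|S_v|=m$ whenever $v$ is a zero or a pole of $t$.

**Step 2: a relation among the roots.** For $u\in\mu$, equation (1) reads $\prod_i(u-x_i)=Q(u)\,(g(u)-t)$, where $Q(u)\ne0$. Multiply over all $u\in\mu$. Since $g$ permutes $\mu$, we obtain
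$$\prod_{i=1}^n\bigl(1-x_i^{q+1}\bigr)=c\,\bigl(1-t^{q+1}\bigr)\qquad\text{for some }c\in K^*.\tag{3}$$

Let $v$ be any zero of $t$. No $x_i$ has a pole at $v$, so let $\alpha_i\in K$ be the value of $x_i$ there. It is a root of $P$. Thus $\alpha_i=0$ for $i\in S_v$, and $\alpha_i^r=-a$ for $i\notin S_v$. Consider
$$\theta=\prod_{i=1}^n\bigl(1-\alpha_i^qx_i\bigr)-c .$$
Both $x_i^q-\alpha_i^q=(x_i-\alpha_i)^q$ and $t^{q+1}$ vanish to order at least $q$ at $v$. So (3) gives $v(\theta)\ge q$.

On the other hand, at every place the pole order of $\theta$ is at most the sum of the pole orders of the $x_i$. So $\theta$ has at most $n\cdot(n-1)!=n!<q$ poles. Therefore $\theta=0$, and hence
$$\prod_{i\notin S_v}(x_i-\beta_i)\in K^*,\qquad\text{where }\beta_i=\alpha_i^{-q}.\tag{4}$$
Each $\beta_i$ is a root of $Q$, because $\beta_i^r=(-a)^{-q}=-a^{-q}$.

**Step 3: the relation at a pole.** All roots of $Q$ have the same multiplicity $e$, namely the largest power of $p$ dividing $r$. So $g$ has a pole of order $e$ at each $\beta_i$.

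Let $w$ be any pole of $t$. We compute $w$ on each factor of (4).

- If $i\in S_w$, then $w(x_i-\beta_i)=w(x_i)=w(t)/m$, by (2).
- If $i\notin S_w$, then $w(x_i-\beta_i)=0$ unless $x_i$ has the value $\beta_i$ at $w$. In that case $t=g(x_i)$ gives $w(x_i-\beta_i)=-w(t)/e$.

By (4), these valuations sum to zero. Dividing by $w(t)$, we get
$$\frac{|S_w\setminus S_v|}{m}\in\frac1e\,\mathbb Z .$$
Since $e\mid r$ and $\gcd(m,r)=1$, it follows that $m$ divides $|S_w\setminus S_v|$. But $|S_v|=|S_w|=m$. Hence, *for every zero $v$ and every pole $w$ of $t$, the sets $S_v$ and $S_w$ are equal or disjoint.*

Now let $v$ run over the zeros of $t$. The sets $S_v$ cover $\{1,\dots,n\}$, since every $x_i$ has a zero. If two of them share an index $i$, then both equal $S_w$, where $w$ is a pole of $x_i$. So the distinct sets $S_v$ partition $\{1,\dots,n\}$ into sets of size $m$, which is the desired contradiction. $\square$

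## 3. Proofs of the theorems

**Proof of Theorem 1.** Let $x\in\mathbb F_{q^2}^*$ and $u=x^{q-1}\in\mu$. Then $f(x)=x(u^r+a)$, and this is nonzero because $f$ is a permutation fixing $0$. Since $u^q=u^{-1}$,
$$f(x)^{q-1}=u\,\frac{u^{-r}+a^q}{u^r+a}=\frac1{g(u)},$$
where $g$ is the function in the Proposition with $m=r-1\geq 2$. As $x$ runs over $\mathbb F_{q^2}^*$, both $u$ and $f(x)^{q-1}$ run over all of $\mu$. Hence $g$ permutes $\mu$, and the Proposition gives $q\le(2r-1)!$. $\square$

**Proof of Theorem 2.** The same computation shows that
$$h(X)=X^{k-r}\,\frac{a^qX^r+1}{X^r+a}$$
permutes $\mu$. Put $m=|k-r|$, which is at least $2$ and coprime to $r$. If $k<r$, then $h=1/g$. If $k>r$, then $h=a^{q-1}\tilde g$, where $\tilde g$ is the function $g$ formed with $a^{-q}$ in place of $a$. Here $a^{q-1}\in\mu$ and $(a^{-q})^{q+1}\neq1$. So $g$ or $\tilde g$ permutes $\mu$, and the Proposition gives $q\le(m+r)!$. $\square$

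## 4. Hou's necessary conditions

The paper [2] proves one further statement, its Theorem 1.4, in order to reduce the conjecture to the case $r\mid q+1$. Our proof does not need that reduction. For completeness we include the statement, with essentially Hou's argument.

**Theorem 3 (Hou).** *Let $2\le r\le q$ and $\delta=\gcd(r,q+1)$. If $f$ permutes $\mathbb F_{q^2}$, then $(-a)^{(q+1)/\delta}\ne1$ and $\delta>1$.*

**Proof.** Since $f$ has no nonzero root in $\mathbb F_{q^2}$, the element $-a$ does not lie in $\{u^r:u\in\mu\}$. This set is the group of $(q+1)/\delta$-th roots of unity, which proves the first claim.

Since $\sum_x f(x)^{q-1}=\sum_x x^{q-1}=0$, where $x$ runs over $\mathbb F_{q^2}$, and $\binom{q-1}j\equiv(-1)^j\pmod p$, we have
$$0=\sum_{u\in\mu}u\,(a+u^r)^{q-1}=\sum_{j=0}^{q-1}(-1)^ja^{q-1-j}\sum_{u\in\mu}u^{1+rj}.$$
The inner sum is $1$ if $q+1$ divides $1+rj$, and $0$ otherwise. Suppose $\delta=1$. Then exactly one $j\in\{0,\dots,q\}$ satisfies this divisibility, and $j\ne q$ because $r\not\equiv1\pmod{q+1}$. So the right side has exactly one nonzero term, a contradiction. $\square$

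## References

1. E. Bombieri, *Counting points on curves over finite fields (d'après S. A. Stepanov)*, Séminaire Bourbaki 1972/73, Exposé 430.
2. X. Hou, *Permutation polynomials of $\mathbb F_{q^2}$ of the form $aX+X^{r(q-1)+1}$*, arXiv:1510.00437 (2015).
3. X. Hou, *Applications of the Hasse–Weil bound to permutation polynomials*, Finite Fields Appl. 54 (2018).
4. X. Hou and V. Pallozzi Lavorante, *New results on permutation binomials of finite fields*, Finite Fields Appl. 88 (2023); arXiv:2111.06533.
5. P. Müller, *A Weil-bound free proof of Schur's conjecture*, Finite Fields Appl. 3 (1997), 25–32.
6. H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.
7. Z. Tang and X. Fan, *A complete classification of permutation binomials of the form $X^r(X^{2(q-1)}+a)$ over finite fields*, arXiv:2611.14162 (2026).
8. M. E. Zieve, *Permutation polynomials on $\mathbb F_q$ induced from Rédei function bijections on subgroups of $\mathbb F_q^*$*, arXiv:1310.0776 (2013).
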